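\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ds}{\displaystyle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Global maximality of the spherical shell]{Global maximality and sharp stability of the spherical shell for the Steklov Laplacian Eigenvalue Problem with an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, the spherical shell is the unique maximizer of the first Steklov-Dirichlet eigenvalue among all Lipschitz domains with given volume and given spherical obstacle. The shell remains the maximizer when the obstacle has arbitrary shape and only its capacity and the volume of the outer domain are prescribed. We obtain this from a stronger inequality of Weinstock type. For a spherical obstacle we prove a global stability estimate with optimal exponent and with an explicit constant, which is optimal up to a dimensional factor. We also show that under a perimeter constraint the shell is never a maximizer, even among convex outer domains.
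\end{abstract}

\maketitle

\section{Introduction}
Consider a bounded Lipschitz open set $\Omega_0\subset\R^n$, $n\ge2$, and an obstacle $K\subset\Omega_0$, which is the closure of a nonempty Lipschitz open set. We assume that $\Omega:=\Omega_0\setminus K$ is connected. The Steklov-Dirichlet problem on $\Omega$ reads
\begin{equation}\label{problem}
\begin{cases}
\Delta u=0 & \text{in }\Omega,\\
u=0 & \text{on }\de K,\\
\de_\nu u=\sigma(\Omega)u & \text{on }\de\Omega_0,
\end{cases}
\end{equation}
with $\nu$ the exterior unit normal. Its lowest eigenvalue is
\begin{equation}\label{rayleigh}
\sigma_1(\Omega)=\min_{\substack{w\in H^1_{\de K}(\Omega)\\ w\not\equiv0}}
\frac{\ds\int_\Omega|\nabla w|^2\,dx}{\ds\int_{\de\Omega_0}w^2\,d\Hn},
\end{equation}
where $H^1_{\de K}(\Omega)$ consists of the functions of $H^1(\Omega)$ with zero trace on $\de K$. When $K$ is the closed ball $\overline{B_r}$, Paoli, Piscitelli and Sannipoli \cite{PPS} asked for the maximizers of $\sigma_1$ at given volume. They proved that the spherical shell $A_{r,R}=B_R\setminus\overline{B_r}$ is optimal among the sets whose outer boundary is $W^{1,\infty}$-close to $\de B_R$. This leaves the following question.
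\begin{center}
\emph{Is the spherical shell the maximizer among all the admissible sets?}
\end{center}

We show that it is, and that the obstacle may be left free as well. We denote by $P$ the perimeter, and by
\[
P^*(\Omega_0):=\inf\{P(F)\ :\ F\supset\Omega_0,\ F\text{ bounded and measurable}\}
\]
the least perimeter needed to enclose $\Omega_0$. Capacity means logarithmic capacity if $n=2$ and Newtonian capacity if $n\ge3$.

\vspace{5pt}
{\bf Main Theorem.} {\it Let $B_R$ have the same volume as $\Omega_0$, let $\overline{B_r}$ have the same capacity as $K$, and suppose that $r<R$. Then
\begin{equation}\label{main_intro}
\sigma_1(\Omega)\le\frac{P(B_R)}{P^*(\Omega_0)}\,\sigma_1(A_{r,R})\le\sigma_1(A_{r,R}).
\end{equation}
The first inequality is strict unless $\Omega$ is a translate of $A_{r,R}$.}
\vspace{5pt}

If $K=\overline{B_r}$, then $r<R$ is automatic and $|\Omega|=|A_{r,R}|$, so the problem of \cite{PPS} is completely solved. If $\Omega_0$ is convex, then $P^*(\Omega_0)=P(\Omega_0)$, so the shell maximizes even the product $\sigma_1(\Omega)P(\Omega_0)$ in this class.

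The inequality is stable. For $K=\overline{B_r}$ and $\sigma=\sigma_1(A_{r,R})$, Theorem \ref{stability} gives
\begin{equation}\label{stab_intro}
\sigma_1(A_{r,R})\ge\sigma_1(\Omega)\left(1+\frac{\sigma}{16}\Big(\sigma+\frac{n-1}{R}\Big)\frac{|\Omega\triangle A_{r,R}|^2}{P(B_R)^2}\right)
\end{equation}
with no smallness assumption. For any given $0<r<R$, the exponent $2$ cannot be lowered, and $1/16$ cannot be replaced by a number larger than $\pi(n+1)$. The same theorem extends the $L^2$ stability estimate of \cite{PPS} from nearly spherical sets to all radial graphs, with an explicit constant.

For the Steklov problem without obstacle, the ball maximizes the first nontrivial eigenvalue at given volume (Brock \cite{B}; see \cite{BDR} for the stability). It does so also at given perimeter, among simply connected planar sets (Weinstock \cite{W}), convex sets \cite{BFNT} and smooth outward minimizing sets \cite{GWZ}.

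For problem \eqref{problem} with $K=\overline{B_r}$, the inequality $\sigma_1(\Omega)\le\sigma_1(A_{r,R})$ was known, to our knowledge, in three cases besides that of \cite{PPS}. It holds when $\Omega_0$ is a ball, by Verma and Santhanam \cite{VS} and Ftouhi \cite{Ft}. Gavitone, Paoli, Piscitelli and Sannipoli \cite{GPPS} proved it when $\Omega_0$ is convex and contained in $B_{C_nr}$, where $C_n$ is an explicit constant ($C_2=e^{\sqrt2}$). Sannipoli \cite{S} proved it when $r$ is smaller than a threshold depending on $\Omega_0$. The maximization at given perimeter is discussed in \cite[Section 5]{GPPS}. In Proposition \ref{perimeter} we show that the shell never solves that problem, even locally among convex sets.

In \cite{PPS,GPPS,S} the test function is the eigenfunction of the shell. The restriction on the size of $\Omega_0$ in \cite{GPPS} comes from estimating the numerator and the denominator of \eqref{rayleigh} separately. Here we estimate them together. We continue the radial profile beyond $R$, in the spirit of Weinberger \cite{We}, but linearly and with slope $\sigma_1(\Omega)$, up to a level that is determined by a balance of volumes. We transplant this profile onto the sublevel sets $D_t$ of the equilibrium potential of $K$, following the method of prescribed level surfaces of P\'olya and Szeg\H{o} \cite{PS}. Then we apply the classical isoperimetric inequality to the unions $\Omega_0\cup D_t$, and the terms that live outside $\Omega_0$ are absorbed by completing a square. A closely related coarea estimate and completion of the square, also involving $P^*$, appear in the recent work of Zhao \cite[Section 3]{Z} on the Robin eigenvalue with negative parameter at given perimeter. There the test function depends on the distance from the boundary of the minimizing hull.

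The paper is organized in two further sections. Section \ref{prel_sec} contains the facts that we need on the eigenvalue and on the capacity, a second order expansion at the shell, and the counterexamples. Section \ref{main_sec} contains the proofs of the Main Theorem and of the stability estimates.

\section{The Eigenvalue Problem}\label{prel_sec}
We write $B_t$ for the open ball of radius $t$ centered at the origin, $|\cdot|$ for the Lebesgue measure, $\omega_n=|B_1|$, and $\Hn$ for the Hausdorff measure. A set $\Omega=\Omega_0\setminus K$ as in the first paragraph of the Introduction is called \emph{admissible}. In that case $\R^n\setminus K$ is connected, because each of its components meets $\Omega$.

We use two standard facts on the perimeter. The first is the isoperimetric inequality: if $|B_t|\le|F|<\infty$, then $P(F)\ge P(B_t)$, with equality only for balls of radius $t$, up to null sets. The second is that
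\begin{equation}\label{topological}
P(F)\le\Hn(\de F)\qquad\text{for every open set }F\subset\R^n,
\end{equation}
see \cite[Proposition 3.62]{AFP}.

\subsection{Eigenvalues and Eigenfunctions}
Let $\Omega$ be admissible. By the Poincar\'e inequality and the compactness of the trace, the minimum in \eqref{rayleigh} is positive and attained. The minimizers are weak solutions of \eqref{problem}, have constant sign, and are multiples of one another (see \cite[Section 2]{PPS}, where the shape of the obstacle plays no role). Let
\[
\Gamma(t):=\log t\quad\text{if }n=2,\qquad \Gamma(t):=-\frac{t^{2-n}}{n-2}\quad\text{if }n\ge3,
\]
so that $\Gamma'(t)=t^{1-n}$. The first eigenfunction of $A_{r,R}$ is $z(|x|)$, where
\[
z(t):=\frac{\Gamma(t)-\Gamma(r)}{\Gamma(R)-\Gamma(r)}.
\]
From now on we set
\[
\sigma:=\sigma_1(A_{r,R})=z'(R),\qquad \kappa:=\sigma\Big(\sigma+\frac{n-1}{R}\Big).
\]
Since $z'(t)P(B_t)$ is constant, $z(r)=0$ and $z(R)=1$, we have
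\begin{equation}\label{shell_energy}
\int_r^Rz'(t)^2P(B_t)\,dt=\sigma P(B_R).
\end{equation}

\subsection{The capacity of the obstacle}
Let $\mu$ be the equilibrium probability measure of $K$ and let
\[
g(x):=\int_K\Gamma(|x-y|)\,d\mu(y).
\]
We recall some classical properties of $g$ (see \cite{L}). Since $K$ is Lipschitz, $g$ is continuous in $\R^n$ and constant on $K$. We define $r=r(K)>0$ by requiring that this constant be $\Gamma(r)$. Then $r(K)$ is the radius of the ball with the same capacity as $K$. In $\R^n\setminus K$ the function $g$ is harmonic and larger than $\Gamma(r)$. We put
\[
\rho:=\Gamma^{-1}\circ g,\qquad D_t:=\{x\in\R^n:\rho(x)<t\}\quad(t>r).
\]
The function $\rho$ is continuous, equals $r$ on $K$, and is smooth outside $K$. If $K\subset B_d$, then $|\rho(x)-|x||\le d$ for $|x|>d$. Hence the sets $D_t$ are bounded open neighbourhoods of $K$ which exhaust $\R^n$. If $K=\overline{B_r}$, then $\rho(x)=\max\{|x|,r\}$ and $D_t=B_t$.

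By Sard's theorem, almost every $t>r$ is a regular value of $\rho$. For such $t$ the flux of $\nabla g$ through $\{\rho=t\}$ is $n\omega_n$, because $\Delta g=n\omega_n\mu$. Since $\nabla g=\rho^{1-n}\nabla\rho$, this means that
\begin{equation}\label{flux}
\int_{\{\rho=t\}}|\nabla\rho|\,d\Hn=P(B_t).
\end{equation}
The next lemma is a form of the classical isocapacitary inequality \cite{PS}. We include the proof for the sake of the equality case.

\begin{lem}\label{isocap}
For every $t>r$ we have $|D_t|\le|B_t|$. If equality holds for some $t>r$, then $K$ is a closed ball of radius $r$.
\end{lem}
\begin{proof}
Define the nondecreasing function $s(t)$ by $|D_t|=|B_{s(t)}|$. By the coarea formula, the Cauchy-Schwarz inequality with \eqref{flux}, and the isoperimetric inequality, for a.e.\ $t>r$ we have
\begin{equation}\label{chain}
P(B_{s(t)})\,s'(t)\ge\int_{\{\rho=t\}}\frac{d\Hn}{|\nabla\rho|}\ge\frac{P(D_t)^2}{P(B_t)}\ge\frac{P(B_{s(t)})^2}{P(B_t)}.
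\end{equation}
Thus $(\Gamma\circ s)'\ge\Gamma'$ a.e. As $\Gamma\circ s$ is nondecreasing, it follows that $\Gamma(s(t))-\Gamma(t)$ is nondecreasing. This difference tends to $0$ at infinity, because $s(t)-t$ is bounded. Hence $s(t)\le t$.

If $s(t_0)=t_0$, then $s(t)=t$ for all $t\ge t_0$, and \eqref{chain} consists of equalities for a.e.\ $t>t_0$. So, after a translation, $D_t=B_t$ for some regular value $t$. The function $g(x)-\Gamma(|x|)$ is harmonic outside $\overline{B_t}$ and vanishes on $\de B_t$ and at infinity, hence it vanishes outside $B_t$. By analyticity it vanishes in the connected set $\R^n\setminus(K\cup\{0\})$. Since $g$ is bounded below, $0\in K$. Therefore $|x|>r$ on $\R^n\setminus K$ and $|x|=r$ on $\de K$, that is, $K=\overline{B_r}$.
\end{proof}

\subsection{Perturbations of the spherical shell}
The expansion in this subsection is used only for the counterexamples and for the optimality statements. By scaling we take $R=1$. We set $N:=n-1$, so that $\kappa=\sigma(\sigma+N)$, and we denote by $\langle f\rangle$ the mean value of $f$ on $\Sn$. For $j\ge1$ let
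\[
z_j(t):=\frac{t^j-r^{2j+n-2}\,t^{2-n-j}}{1-r^{2j+n-2}},\qquad
\beta_j:=z_j'(1)=\frac{j+(j+n-2)r^{2j+n-2}}{1-r^{2j+n-2}}\ge j.
\]
If $Y$ is a nonzero spherical harmonic of degree $j$, then, in polar coordinates $x=t\xi$, the function $z_j(t)Y(\xi)$ is a sign-changing eigenfunction of $A_{r,1}$ with eigenvalue $\beta_j$. In particular $\beta_j>\sigma$. For $k\ge1$ we define
\[
p_k:=\frac{(k-1)(k+N)}{2},\qquad q_k:=\kappa\,\frac{\beta_k+N}{\beta_k-\sigma}.
\]

\begin{lem}\label{expansion}
Let $Y$ be a spherical harmonic of degree $k\ge1$ with $\langle Y^2\rangle=1$, and let $b\in\R$. Let $v_\eps=\eps Y+c_\eps$, where $c_\eps=(b-N/2)\eps^2+O(\eps^3)$ is a constant, and set
\[
\Omega_0^\eps:=\{t\xi:\ \xi\in\Sn,\ 0\le t<1+v_\eps(\xi)\},\qquad\Omega^\eps:=\Omega_0^\eps\setminus\overline{B_r}.
\]
Then, as $\eps\to0$,
\begin{align*}
|\Omega_0^\eps|&=|B_1|\,(1+nb\,\eps^2)+O(\eps^3),\\
P(\Omega_0^\eps)&=P(B_1)\big(1+(p_k+Nb)\eps^2\big)+O(\eps^3),\\
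\sigma_1(\Omega^\eps)&=\sigma\big(1-(p_k+q_k+(\sigma+N)b)\eps^2\big)+O(\eps^3).
\end{align*}
\end{lem}
\begin{proof}
Put $\lambda=k(k+n-2)=\langle|\nabla Y|^2\rangle$, so that $p_k=(\lambda-N)/2$. The first two formulas follow by expanding $\langle(1+v_\eps)^n\rangle$ and $\langle(1+v_\eps)^{n-2}\sqrt{(1+v_\eps)^2+|\nabla v_\eps|^2}\rangle$.

For the third one, let $c=b-N/2$, $\beta=\beta_k$, $a=\kappa/(\beta-\sigma)$, and
\[
u=z(t)+\eps a\,z_k(t)Y(\xi)+\eps^2u_2(t,\xi).
\]
Here $u_2$, to be chosen below, is a finite sum of products of $z_j$ with spherical harmonics of degree $j\ge1$. Thus $u$ is harmonic in $\R^n\setminus\{0\}$ and vanishes on $\de B_r$. We have $z''(1)=-N\sigma$, $z'''(1)=N(N+1)\sigma$, $z_k''(1)=\lambda-N\beta$, and, at $t=1+v_\eps$,
\[
\de_\nu u=\frac{\de_tu-t^{-2}\nabla v_\eps\cdot\nabla_\xi u}{\sqrt{1+t^{-2}|\nabla v_\eps|^2}}.
\]
Hence on $\de\Omega_0^\eps$, up to errors that are uniformly $O(\eps^3)$,
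\begin{align*}
u&=1+\eps(\sigma+a)Y+\eps^2\Big[\sigma c+\Big(a\beta-\frac{N\sigma}2\Big)Y^2+u_2(1,\xi)\Big],\\
\de_\nu u&=\sigma+\eps(a\beta-N\sigma)Y+\eps^2\Big[-N\sigma c+\Big(\frac{N(N+1)\sigma}2+a\lambda-Na\beta\Big)Y^2\\
&\hspace{6cm}-\Big(a+\frac\sigma2\Big)|\nabla Y|^2+\de_tu_2(1,\xi)\Big].
\end{align*}
By the choice of $a$, the terms of order $\eps$ cancel in $\de_\nu u-\sigma u$, and
\[
\de_\nu u-\sigma u=\eps^2\big[\Phi+(\de_tu_2-\sigma u_2)(1,\xi)\big]+O(\eps^3),
\]
where
\[
\Phi=-\kappa c+\Big(\frac N2(\kappa+\sigma)+a\lambda-a\beta(\sigma+N)\Big)Y^2-\Big(a+\frac\sigma2\Big)|\nabla Y|^2.
\]
The mean value of this function is
\[
\langle\Phi\rangle=-\kappa b-\sigma p_k+N\kappa-a\beta(\sigma+N)=-\sigma\big(p_k+q_k+(\sigma+N)b\big).
\]
Since $\Phi$ is the restriction of a polynomial, $\Phi-\langle\Phi\rangle$ is a finite sum of spherical harmonics $\Phi_j$ of degree $j\ge1$. We choose $u_2=-\sum_jz_j\Phi_j/(\beta_j-\sigma)$. As $u=1+O(\eps)$ on $\de\Omega_0^\eps$, we obtain there
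\[
\de_\nu u=\big(\sigma+\eps^2\langle\Phi\rangle+O(\eps^3)\big)u.
\]
Let $U$ be a positive first eigenfunction of $\Omega^\eps$. Green's identity gives
\[
\sigma_1(\Omega^\eps)\int_{\de\Omega_0^\eps}Uu\,d\Hn=\int_{\de\Omega_0^\eps}U\,\de_\nu u\,d\Hn .
\]
Since $Uu\ge0$ and $Uu\not\equiv0$ on $\de\Omega_0^\eps$, we conclude that $\sigma_1(\Omega^\eps)=\sigma+\eps^2\langle\Phi\rangle+O(\eps^3)$.
\end{proof}

By the implicit function theorem, we can choose $c_\eps$ so that $|\Omega_0^\eps|=|B_1|$, and then $b=0$. We can also choose it so that $P(\Omega_0^\eps)=P(B_1)$, and then $b=-p_k/N$. In both cases $\Omega_0^\eps$ converges smoothly to $B_1$, so it is convex for small $\eps$.

\subsection{The role of the perimeter}
We now show that the volume constraint in \eqref{main_intro} cannot be replaced by a perimeter constraint, and that the factor $P(B_R)/P^*(\Omega_0)$ cannot be raised to a higher power.

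\begin{prop}\label{perimeter}
Let $n\ge2$, $0<r<R$ and $\theta>1$. Each of the following holds for some smooth convex sets $\Omega_0$, arbitrarily close to $B_R$ in $C^\infty$, with $\Omega=\Omega_0\setminus\overline{B_r}$:
\begin{enumerate}
\item $P(\Omega_0)=P(B_R)$ and $\sigma_1(\Omega)>\sigma_1(A_{r,R})$;
\item $|\Omega_0|=|B_R|$ and $\sigma_1(\Omega)P(\Omega_0)^\theta>\sigma_1(A_{r,R})P(B_R)^\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $R=1$. Lemma \ref{expansion}, at fixed perimeter and at fixed volume respectively, gives
\begin{align*}
\sigma_1(\Omega^\eps)&=\sigma\big(1+(\sigma p_k/N-q_k)\eps^2\big)+O(\eps^3),\\
\sigma_1(\Omega^\eps)P(\Omega_0^\eps)^\theta&=\sigma P(B_1)^\theta\big(1+((\theta-1)p_k-q_k)\eps^2\big)+O(\eps^3).
\end{align*}
As $k\to\infty$ we have $p_k\to\infty$ and $q_k\to\kappa$. It suffices to fix $k$ large and then to take $\eps$ small.
\end{proof}

\begin{rem}
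For nonconvex sets, $P^*$ cannot be replaced by $P$ in \eqref{main_intro}. Let $\chi,\zeta:\Sn\to[0,1]$ be smooth nonzero functions with disjoint supports. For small $\eta>0$, let $\Omega_0$ have radial function
\[
h(\xi)=r+\eta\big(2+\chi(\xi)\sin(\xi_1/\eta^2)\big)+C_\eta\zeta(\xi),
\]
where the bounded constants $C_\eta>0$ are chosen so that $|\Omega_0|=|B_R|$. Let $\Omega=\Omega_0\setminus\overline{B_r}$. The Cauchy-Schwarz inequality along the rays gives
\[
\frac1{\sigma_1(\Omega)}\le\max_{\Sn}\,\big(\Gamma(h)-\Gamma(r)\big)h^{n-2}\sqrt{h^2+|\nabla h|^2}.
\]
The right-hand side stays bounded as $\eta\to0$, while $P(\Omega_0)\to\infty$.
\end{rem}

\section{Main result}\label{main_sec}
If $|\Omega_0|=|B_R|$, then $P^*(\Omega_0)\ge P(B_R)$ by the isoperimetric inequality. Hence the Main Theorem is a consequence of the following statement.

\begin{thm}\label{main_result}
Let $n\ge2$ and $0<r<R$. If $\Omega=\Omega_0\setminus K$ is admissible, with $r(K)=r$ and $|\Omega_0|=|B_R|$, then
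\begin{equation}\label{main_ineq}
\sigma_1(\Omega)P^*(\Omega_0)\le\sigma_1(A_{r,R})P(B_R).
\end{equation}
Equality holds exactly when $\Omega$ is a translate of $A_{r,R}$.
\end{thm}

We fix such a set $\Omega$ and write $\tau:=\sigma_1(\Omega)$. Our test function will be constant above the level
\[
T:=\inf\{t\ge R\ :\ |\Omega_0\cup D_t|\le|B_t|\}.
\]

\begin{lem}\label{stop}
The level $T$ is finite. Moreover,
\begin{gather}
P(\Omega_0\cup D_t)\ge P(B_t)\qquad\text{for }R\le t<T,\label{stop1}\\
|D_T\setminus\Omega_0|\le|B_T|-|B_R|.\label{stop2}
\end{gather}
\end{lem}
\begin{proof}
For large $t$ we have $\Omega_0\subset D_t$, so $T<\infty$ by Lemma \ref{isocap}. If $R\le t<T$, then $|\Omega_0\cup D_t|>|B_t|$, and \eqref{stop1} follows from the isoperimetric inequality. Finally, take $t_j\ge T$ with $t_j\to T$ and $|\Omega_0\cup D_{t_j}|\le|B_{t_j}|$. Since $D_T\subset D_{t_j}$, we get $|\Omega_0\cup D_T|\le|B_T|$, which is \eqref{stop2}.
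\end{proof}

We define $w:=\varphi\circ\rho$ on $\R^n$, where
\[
\varphi(t):=\begin{cases}
z(t)&\text{if }r\le t\le R,\\
1+\tau(t-R)&\text{if }R\le t\le T,\\
1+\tau(T-R)&\text{if }t\ge T.
\end{cases}
\]
Note that $w$ is continuous and $\{w<1\}=D_R$. We also set
\[
E:=D_T\setminus\Omega_0,\qquad L:=|B_T|-|B_R|,\qquad \Pi:=\int_r^R(z^2)'(t)\,P(\Omega_0\cup D_t)\,dt.
\]
Since $(z^2)'$ is a probability density on $(r,R)$, we have
\begin{equation}\label{Pi}
\Pi\ge P^*(\Omega_0).
\end{equation}
The next lemma deals with the two terms of the Rayleigh quotient of $w$.

\begin{lem}\label{terms}
The function $w$ belongs to $H^1_{\de K}(\Omega)$, and
\begin{align}
\int_\Omega|\nabla w|^2\,dx&=\sigma P(B_R)+\tau^2L-\int_E|\nabla w|^2\,dx,\label{numerator}\\
\int_{\de\Omega_0}\big(w^2-(w-1)_+^2\big)\,d\Hn&\ge\Pi+2\tau L-2\int_E\min\{w,1\}\,|\nabla w|\,dx.\label{denominator}
\end{align}
\end{lem}
\begin{proof}
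The function $w$ is locally Lipschitz in $\R^n\setminus K$. By the coarea formula, \eqref{flux} and \eqref{shell_energy},
\[
\int_{\R^n\setminus K}|\nabla w|^2\,dx=\int_r^T\varphi'(t)^2P(B_t)\,dt=\sigma P(B_R)+\tau^2L.
\]
Since $\nabla w=0$ a.e.\ outside $D_T$, this proves \eqref{numerator}. For $\eta>0$ the functions $(w-\eta)_+$ are Lipschitz and vanish near $K$, and they converge to $w$ in $H^1(\Omega)$ as $\eta\to0$. Hence $w\in H^1_{\de K}(\Omega)$.

Let $t>r$ and let $x$ be a boundary point of the open set $\Omega_0\cup D_t$. Then $x\notin\Omega_0$ and $\rho(x)\ge t$. If $\rho(x)>t$, then $x\notin\overline{D_t}$, and so $x\in\de\Omega_0$. By \eqref{topological} we deduce that
\begin{equation}\label{union}
P(\Omega_0\cup D_t)\le\Hn\big(\de\Omega_0\cap\{\rho>t\}\big)+\Hn\big(\{\rho=t\}\setminus\Omega_0\big).
\end{equation}
Let $\psi:=\varphi^2-(\varphi-1)_+^2$. Then $\psi(r)=0$, and $\psi'=2\min\{\varphi,1\}\varphi'$ equals $(z^2)'$ in $(r,R)$, $2\tau$ in $(R,T)$ and $0$ in $(T,\infty)$. We multiply \eqref{union} by $\psi'(t)$ and integrate over $(r,T)$. By \eqref{stop1}, the left-hand side gives at least
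\[
\Pi+2\tau\int_R^TP(B_t)\,dt=\Pi+2\tau L.
\]
By Fubini's theorem and the coarea formula, the right-hand side gives
\[
\int_{\de\Omega_0}\psi(\rho)\,d\Hn+\int_E\psi'(\rho)|\nabla\rho|\,dx.
\]
Since $\psi'(\rho)|\nabla\rho|=2\min\{w,1\}|\nabla w|$ a.e., we obtain \eqref{denominator}.
\end{proof}

By \eqref{rayleigh}, the quantity
\[
Q[w]:=\int_\Omega|\nabla w|^2\,dx-\tau\int_{\de\Omega_0}w^2\,d\Hn
\]
is nonnegative. Both maximality and stability follow from the next estimate, in which all the terms on the right are nonnegative.

\begin{prop}\label{key_prop}
Under the assumptions of Theorem \ref{main_result},
\begin{equation}\label{key}
\sigma P(B_R)\ge\tau\Pi+\tau^2\int_{D_R\setminus\Omega_0}(1-w^2)\,dx+\tau\int_{\de\Omega_0}(w-1)_+^2\,d\Hn+Q[w].
\end{equation}
\end{prop}
\begin{proof}
Let $m:=\min\{w,1\}$. We subtract $\tau$ times \eqref{denominator} from \eqref{numerator} and get
\[
Q[w]+\tau\int_{\de\Omega_0}(w-1)_+^2\,d\Hn\le\sigma P(B_R)-\tau\Pi-\tau^2L+\int_E\big(2\tau m|\nabla w|-|\nabla w|^2\big)\,dx.
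\]
The last integrand equals $\tau^2m^2-(|\nabla w|-\tau m)^2\le\tau^2m^2$, and $L\ge|E|$ by \eqref{stop2}. Hence the sum of the last two terms is at most
\[
-\tau^2\int_E(1-m^2)\,dx=-\tau^2\int_{D_R\setminus\Omega_0}(1-w^2)\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_result}]
Inequality \eqref{main_ineq} follows from \eqref{key} and \eqref{Pi}, and it is an equality for the translates of $A_{r,R}$.

Conversely, assume that equality holds. Then the last two terms in \eqref{key} vanish. Since $Q[w]=0$, the function $w$ is a minimizer in \eqref{rayleigh}, so it is harmonic in $\Omega$. Moreover $w\le1$ a.e.\ on $\de\Omega_0$, hence everywhere on $\de\Omega_0$ by continuity, and $w=0$ on $K$. As $\Omega$ is connected, the strong maximum principle gives $w<1$ in $\Omega$. Thus $\Omega_0\subset D_R$, and $|D_R|\ge|B_R|$. By Lemma \ref{isocap}, after a translation, $K=\overline{B_r}$ and $D_R=B_R$. So $\Omega_0$ is an open subset of $B_R$ of full measure. Being Lipschitz, it is the interior of its closure, and therefore $\Omega_0=B_R$.
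\end{proof}

\begin{rem}
Inequality \eqref{main_ineq} holds for every compact set $K\subset\Omega_0$ with $0<r(K)<R$, if $\sigma_1$ is defined as the infimum of the Rayleigh quotient over the smooth functions vanishing near $K$. Indeed, the connectedness of $\Omega$ is needed only for the equality cases: without it, $\rho=r$ on the bounded components of $\R^n\setminus K$, and the proof of \eqref{key} is unchanged. Now let $K_j\subset\Omega_0$ be closures of smooth open sets decreasing to $K$. Then $\sigma_1(\Omega_0\setminus K)\le\sigma_1(\Omega_0\setminus K_j)$ and $r(K_j)\to r(K)$, so we can pass to the limit.
\end{rem}

We turn to the stability. Let $\alpha(F)\in[0,2]$ be the Fraenkel asymmetry of $F$, that is, the minimum of $|F\triangle B|/|F|$ over the balls $B$ with $|B|=|F|$. Fusco, Maggi and Pratelli \cite{FMP} proved that there is $\gamma_n>0$ such that
\begin{equation}\label{fmp}
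P(F)\ge P(B_t)\big(1+\gamma_n\alpha(F)^2\big)\qquad\text{whenever }|F|=|B_t|.
\end{equation}
This gives a first estimate, whose constant does not depend on the obstacle.

\begin{cor}
Under the assumptions of Theorem \ref{main_result},
\[
\sigma_1(A_{r,R})\ge\sigma_1(\Omega)\big(1+c_n\alpha(\Omega_0)^2\big),\qquad c_n:=\min\{1/32,\gamma_n/8\}.
\]
\end{cor}
\begin{proof}
Let $F\supset\Omega_0$ be bounded, with $|F|=(1+\eta)|\Omega_0|$. By \eqref{main_ineq}, it suffices to show that $P(F)/P(B_R)\ge1+c_n\alpha(\Omega_0)^2$. By \eqref{fmp},
\[
P(F)/P(B_R)\ge\sqrt{1+\eta}\,\big(1+\gamma_n\alpha(F)^2\big).
\]
If $\eta\ge1$, this is at least $\sqrt2\ge1+4c_n$. If $\eta\le1$, it is at least $1+\eta/4+\gamma_n\alpha(F)^2$. In this case the triangle inequality gives $\alpha(\Omega_0)\le2\eta+(1+\eta)\alpha(F)$, so that $\alpha(\Omega_0)^2\le8\eta+8\alpha(F)^2$, and the claim follows.
\end{proof}

When the obstacle is a ball, we control the distance from the concentric shell.

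\begin{thm}\label{stability}
Let $n\ge2$, $0<r<R$, and let $\Omega=\Omega_0\setminus\overline{B_r}$ be admissible, with $|\Omega|=|A_{r,R}|$. Set
\[
I:=\int_{B_R\setminus\Omega_0}(R-|x|)\,dx,\qquad J:=\int_{\Omega_0\setminus B_R}(|x|-R)\,dx.
\]
Then
\begin{equation}\label{stab}
\frac{\sigma_1(A_{r,R})}{\sigma_1(\Omega)}\ge1+\frac{\kappa I+\sigma^2J}{2P(B_R)}\ge1+\frac\kappa{16}\,\frac{|\Omega\triangle A_{r,R}|^2}{P(B_R)^2}.
\end{equation}
If moreover $\de\Omega_0=\{R(1+v(\xi))\xi:\xi\in\Sn\}$ for a Lipschitz function $v>-1$, then
\begin{equation}\label{stab_v}
\sigma_1(A_{r,R})\ge\sigma_1(\Omega)\left(1+\frac{\sigma^2R^2}{2n^2(n+1)\omega_n}\int_{\Sn}v^2\,d\Hn\right).
\end{equation}
\end{thm}
\begin{proof}
Write $S=P(B_R)$ and $A=A_{r,R}$. Here $D_t=B_t$, and $|\Omega_0\cup B_T|\le|B_T|$ forces $\Omega_0\subset B_T$. Hence $(w-1)_+=\tau(|x|-R)_+$ on $\de\Omega_0$. The divergence theorem, applied to the field $(|x|-R)_+^2\,x/|x|$, gives
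\begin{equation}\label{outer}
\int_{\de\Omega_0}(|x|-R)_+^2\,d\Hn\ge2J.
\end{equation}
For $r<t<R$, the number $y=|B_t\setminus\Omega_0|/|B_R|$ lies in $[0,1]$. By the isoperimetric inequality,
\[
P(\Omega_0\cup B_t)\ge S(1+y)^{\frac{n-1}n}\ge S\Big(1+\frac{n-1}{2n}\,y\Big)=S+\frac{n-1}{2R}\,|B_t\setminus\Omega_0|.
\]
Therefore, by Fubini's theorem,
\[
\Pi\ge S+\frac{n-1}{2R}\int_{B_R\setminus\Omega_0}\big(1-z(|x|)^2\big)\,dx.
\]
Since $z'\ge\sigma$ in $[r,R]$, we have $1-z(t)^2\ge1-z(t)\ge\sigma(R-t)$ there. We insert these estimates in \eqref{key} and divide by $\tau S$, to obtain
\begin{equation}\label{prestab}
\frac\sigma\tau\ge1+\Big(\tau+\frac{n-1}{2R}\Big)\frac{\sigma I}S+\frac{2\tau^2J}S.
\end{equation}
To prove the first inequality in \eqref{stab} we distinguish two cases.

{\bf Case 1.} If $\tau\ge\sigma/2$, it follows directly from \eqref{prestab}.

{\bf Case 2.} Let $\tau<\sigma/2$. We have $\sigma(R-r)\le1-z(r)=1$, so $|A|\le(R-r)S\le S/\sigma$. Also $|A|\le|B_R|=RS/n$. Since $R-t$ decreases and $t^{n-1}$ increases, Chebyshev's integral inequality gives
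\[
I\le\int_A(R-|x|)\,dx\le\frac{R-r}2\,|A|\le\frac{|A|}{2\sigma},
\]
and hence
\[
\frac{\kappa I}{2S}\le\frac{|A|}{4S}\Big(\sigma+\frac{n-1}R\Big)\le\frac12.
\]
Next we use $(|x|-R)_+$ as a test function in \eqref{rayleigh}. Together with \eqref{outer}, this gives $2\tau J\le|\Omega_0\setminus B_R|\le|A|\le S/\sigma$. Since $\sigma/\tau>2$, we conclude that
\[
1+\frac{\kappa I+\sigma^2J}{2S}\le\frac32+\frac\sigma{4\tau}\le\frac\sigma\tau.
\]

For the second inequality in \eqref{stab}, let $V=|B_R\setminus\Omega_0|=|\Omega\triangle A|/2$. The set $\{R-s\le|x|<R\}$ has measure at most $Ss$, so
\[
I=\int_0^\infty\big|\{x\notin\Omega_0:|x|<R-s\}\big|\,ds\ge\int_0^\infty(V-Ss)_+\,ds=\frac{|\Omega\triangle A|^2}{8S}.
\]

Finally, if $\de\Omega_0$ is a radial graph, polar coordinates and the bound $1+sv\ge1-s$ give
\[
I+J=R^{n+1}\int_{\Sn}v^2\int_0^1s(1+sv)^{n-1}\,ds\,d\Hn\ge\frac{R^{n+1}}{n(n+1)}\int_{\Sn}v^2\,d\Hn.
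\]
Since $\kappa\ge\sigma^2$, the first inequality in \eqref{stab} implies \eqref{stab_v}.
\end{proof}

We conclude by showing that both the exponent and the dependence on $r$ and $R$ in \eqref{stab_intro} are optimal.

\begin{prop}
For all $n\ge2$ and $0<r<R$ there are smooth convex sets $\Omega_0^\eps\ne B_R$, with $|\Omega_0^\eps|=|B_R|$, which converge smoothly to $B_R$ as $\eps\to0$ and are such that $\Omega^\eps=\Omega_0^\eps\setminus\overline{B_r}$ satisfies
\[
\frac{\sigma_1(A_{r,R})}{\sigma_1(\Omega^\eps)}\le1+\big(\pi(n+1)+o(1)\big)\,\kappa\,\frac{|\Omega^\eps\triangle A_{r,R}|^2}{P(B_R)^2}.
\]
\end{prop}
\begin{proof}
Take $R=1$, $N=n-1$ and $k=\lceil2\sigma\rceil$. Then $k-1\le2\sigma$ and $k+N\le2(\sigma+N)$, so $p_k\le2\kappa$. Moreover $\beta_k\ge k\ge\max\{1,2\sigma\}$, so $q_k\le2n\kappa$.

We claim that there is a spherical harmonic $Y$ of degree $k$ with $\langle Y^2\rangle=1$ and $\langle|Y|\rangle^2\ge2/\pi$. Let $Y_1,\dots,Y_d$ be a basis of the harmonics of degree $k$ with $\langle Y_iY_j\rangle=\delta_{ij}$. By rotation invariance, $\sum_iY_i^2\equiv d$. Let $G=\sum_iX_iY_i$, where the $X_i$ are independent standard Gaussian variables. Then $\mathbb E\langle|G|\rangle=\sqrt{2d/\pi}$, while $\mathbb E\big[\langle G^2\rangle^{1/2}\big]\le\sqrt d$. So $\langle|G|\rangle\ge\sqrt{2/\pi}\,\langle G^2\rangle^{1/2}>0$ with positive probability, which proves the claim.

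We apply Lemma \ref{expansion} to this $Y$, at fixed volume. It gives
\[
\frac\sigma{\sigma_1(\Omega^\eps)}=1+(p_k+q_k)\eps^2+O(\eps^3)\le1+2(n+1)\kappa\,\eps^2+O(\eps^3).
\]
On the other hand,
\[
\frac{|\Omega^\eps\triangle A_{r,1}|^2}{P(B_1)^2}=\langle|Y|\rangle^2\eps^2+O(\eps^3)\ge\frac2\pi\,\eps^2+O(\eps^3),
\]
and the statement follows.
\end{proof}

\end{document}
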